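\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\Mb}{\overline{M}}
\newcommand{\qf}[1]{\langle #1\rangle}
\newcommand{\sfA}{\mathsf{A}}
\newcommand{\sfC}{\mathsf{C}}
\newcommand{\sfD}{\mathsf{D}}
\newcommand{\gGamma}{\boldsymbol{\Gamma}}

\DeclareMathOperator{\gSpin}{\mathbf{Spin}}
\DeclareMathOperator{\gSO}{\mathbf{SO}}
\DeclareMathOperator{\gSL}{\mathbf{SL}}
\DeclareMathOperator{\gGL}{\mathbf{GL}}
\DeclareMathOperator{\gPGL}{\mathbf{PGL}}
\DeclareMathOperator{\SB}{SB}
\DeclareMathOperator{\SK}{SK}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\charac}{char}

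\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}[prop]{Corollary}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[prop]{Remark}

\title[$R$-equivalence on spinor groups]{$R$-equivalence on spinor groups of algebras with involution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  The group of $R$-equivalence classes of a simply connected group of
  classical type is known, by work of Voskresenski\u{\i},
  Monastyrny\u{\i}--Yanchevski\u{\i} and Chernousov--Merkurjev, except
  for the spinor groups of anisotropic orthogonal involutions on
  algebras of index at least~$4$. We settle this remaining case in
  characteristic different from~$2$. More precisely, we identify the
  group of $R$-equivalence classes of the spinor group of any
  orthogonal involution with the homology of an explicit three-term
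  complex attached to the involution variety. It follows that such a
  spinor group is retract rational if and only if its smooth
  compactifications are universally $\CH_0$-trivial, and that its
  $R$-equivalence classes survive in generic sums. The proof applies
  to kernels of characters on other rational groups. Its main tool is
  a cycle module of ``weighted'' zero-cycles.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a connected linear algebraic group over an infinite field
$F$. The points of $G(F)$ that can be joined to the identity by
rational curves form a normal subgroup $RG(F)$, and the quotient
$G(F)/R$ is the group of $R$-equivalence classes, see~\cite{CTS}. This
group is trivial when the variety of $G$ is stably rational. When $G$
is absolutely almost simple, simply connected and isotropic, it is the
Whitehead group of the Kneser--Tits problem \cite[Th.~7.2]{Gi2}.

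The problem of computing $G(F)/R$ for classical groups was solved in
the adjoint case by Merkurjev \cite{Me2}. In the simply connected
case, Voskresenski\u{\i} proved that $\gSL_1(A)(F)/R=\SK_1(A)$, see
\cite[\S18.2]{Vo}; groups of outer type $\sfA$ were treated by
Chernousov--Merkurjev \cite{CM1}; and groups of type $\sfC$ are
rational. This leaves the spinor groups. Assume $\charac F\neq2$, and
let $(A,\sigma)$ be a central simple $F$-algebra with orthogonal
involution. The spinor norm $\chi$ on the special Clifford group gives
an exact sequence
\begin{equation}
  \label{eq:clifford}
  1\to\gSpin(A,\sigma)\to\gGamma(A,\sigma)\xrightarrow{\ \chi\ }\Gm\to1,
\end{equation}
see \cite[\S23.B]{KMRT}. Let $X$ be the \emph{involution variety} of
$(A,\sigma)$, i.e., the twisted quadric of right ideals $I\subset A$
of reduced dimension~$1$ such that $\sigma(I)I=0$. When $A$ is split,
Chernousov and Merkurjev \cite{CM2} identified
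$\gGamma(A,\sigma)(F)/R\gSpin(A,\sigma)(F)$ with the $K$-homology
group $A_0(X,K_1)$, and hence $\gSpin(A,\sigma)(F)/R$ with the kernel
of the norm map
\[
N\colon A_0(X,K_1)\to F^\times.
\]
Their method also covers algebras of index~$2$. For isotropic
involutions, the Whitehead group was described by
Monastyrny\u{\i}--Yanchevski\u{\i} \cite{MY}. To our knowledge, no
description has been given when $\sigma$ is anisotropic and
$\ind A\geq4$. The identification with $A_0(X,K_1)$ cannot extend to
this case: over $F((t))$ the scalar $t^2$ is a spinor norm, whereas
the valuation of every element in the image of $N$ is divisible by
$\ind A$.

In this paper, we compute $\gSpin(A,\sigma)(F)/R$ with no restriction
on $A$ or~$\sigma$. By a theorem of Krashen \cite{Kr}, zero-cycles on
an involution variety are classified up to rational equivalence by
their degree. If $L/F$ is a finite extension such that
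$\ind A_L\leq2$, there is therefore a unique class
$\xi_L\in\CH_0(X_L)$ of degree~$2$ (see \S\,\ref{sec:spin}). Letting
$L$ run over these extensions, we get a complex
\begin{equation}
  \label{eq:complex}
  \bigoplus_{L}L^\times\xrightarrow{\ \lambda\ }
  A_0(X,K_1)\oplus F^\times\xrightarrow{\ \nu\ }F^\times,
\end{equation}
where
\[
\lambda(z)=\bigl(N_{L/F}(z\cdot\xi_L),\,N_{L/F}(z)^{-1}\bigr)
\quad\text{for $z\in L^\times$},\qquad
\nu(c,f)=N(c)f^2.
\]
Our main result is the following:

\begin{thm}
  \label{main.thm}
  Let $(A,\sigma)$ be a central simple algebra of even degree at
  least~$4$ with orthogonal involution, over an infinite field $F$ of
  characteristic different from~$2$. There is a canonical isomorphism
  \[
  \gGamma(A,\sigma)(F)/R\gSpin(A,\sigma)(F)\simeq\coker\lambda
  \]
  under which $\chi$ corresponds to $\nu$. In particular,
  \[
  \gSpin(A,\sigma)(F)/R\simeq\ker\nu/\im\lambda.
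  \]
\end{thm}

This completes the computation of $G(F)/R$ for simply connected
classical groups in characteristic different from~$2$. (As usual,
trialitarian groups are counted as exceptional.) If $\ind A\leq2$, then
each $\xi_L$ is extended from $\xi_F$, so $\coker\lambda=A_0(X,K_1)$
and we recover the formula of Chernousov and Merkurjev. In arbitrary
index, we draw the following consequences:

\begin{cor}
  \label{main.cor}
  Let $G=\gSpin(A,\sigma)$, with $(A,\sigma)$ as in
  Theorem~\ref{main.thm}.
  \begin{enumerate}
  \item The group $G(F)/R$ is killed by~$2$, and it injects into
    $G(L)/R$ for every extension $L/F$ of odd degree.
  \item Up to isomorphism, $G(F)/R$ depends only on the class of field
    extensions of $F$ over which $A$ is split and $\sigma$ is
    isotropic.
  \item If $\overline G$ is a smooth projective compactification of
    $G$, the natural map $G(F)/R\to\CH_0(\overline G)$ is injective.
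    Moreover, $G$ is retract rational if and only if the degree map
    $\CH_0(\overline G_K)\to\Z$ is bijective for every field extension
    $K/F$.
  \end{enumerate}
\end{cor}

The formula also gives control over generic orthogonal sums of copies
of $\sigma$, in the sense of Qu\'eguiner-Mathieu--Tignol
\cite[\S3.2]{QT}:

\begin{thm}
  \label{generic.thm}
  Let $(A,\sigma)$ be as in Theorem~\ref{main.thm}, and let
  $K=F(t_1,\ldots,t_r)$, where $t_1$, \ldots, $t_r$ are independent
  indeterminates. The natural map
  \[
  \gSpin(A,\sigma)(F)/R\to
  \gSpin\bigl(M_{r+1}(A_K),\,\sigma\otimes\ad_{\qf{1,t_1,\ldots,t_r}}\bigr)(K)/R
  \]
  is injective.
\end{thm}

Theorem~\ref{main.thm} is a special case of a general result on
kernels of characters on rational groups, Theorem~\ref{general.thm}.
The strategy of its proof is due to Chernousov and Merkurjev
\cite{CM1,CM2}: one map is obtained by evaluating an unramified
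element of a cycle module, and its inverse is built from the norm
principle. Their cycle module is the $K$-homology of a single variety.
The new point here is to allow several varieties, each carrying an
integer weight, and to impose the relations generated by the
zero-cycles of weighted degree zero. For the spinor group, we take the
involution variety with weight~$1$ and a point with weight~$2$.

Weighted zero-cycles are introduced in \S\,\ref{sec:weighted}, where
the general theorem is stated. It is proved in \S\,\ref{sec:proof}. In
\S\,\ref{sec:classical} we deduce Theorem~\ref{main.thm} and
Corollary~\ref{main.cor}, as well as a similar formula for the groups
$\gSL_1(A)/\mu_e$. Generic sums are discussed in
\S\,\ref{sec:generic}.

\subsection*{Notation}
The base field $F$ is infinite throughout. We refer to \cite{KMRT} for
algebras with involution and to \cite{Ro} for cycle modules. We write
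$K_*$ for Milnor $K$-theory, with tame symbols normalized by
$\partial\{\pi,u\}=\overline u$ for a uniformizer $\pi$ and a
unit~$u$. For a projective scheme $Y$ over a field $K$, we let
\[
A_0(Y,K_n)=\coker\Bigl(\bigoplus_{\dim y=1}K_{n+1}\bigl(K(y)\bigr)
\xrightarrow{\ \partial\ }\bigoplus_{\dim y=0}K_n\bigl(K(y)\bigr)\Bigr).
\]
Thus $A_0(Y,K_0)=\CH_0(Y)$. For a closed point $y\in Y$ and
$u\in K_n(K(y))$, the corresponding element of $A_0(Y,K_n)$ is denoted
by $u\cdot y$. Cycle modules are written additively, except that we
keep the multiplicative notation for $K_1(K)=K^\times$.

\section{Characters of rational groups, and associated cycle modules}
\label{sec:weighted}

The purpose of this section is to define the cycle module that
computes $R$-equivalence, and to state the general theorem. Here and
in \S\,\ref{sec:proof}, the characteristic of $F$ is arbitrary.

\subsection{Weighted zero-cycles}
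\label{sec:module}

A \emph{weighted variety} is a smooth projective $F$-scheme $Y$, not
necessarily connected, with a locally constant function
$w\colon Y\to\Z$. As $K$ runs over the finitely generated extensions
of $F$, the groups $A_0(Y_K,K_*)$ form a cycle module over $F$, see
\cite[\S7]{Ro}. Multiplying the norm map of each connected component
by its weight, we obtain a morphism of cycle modules
\[
\nu\colon A_0(Y_K,K_*)\to K_*(K).
\]
In degree~$0$ it maps a closed point $y$ to $w(y)[K(y):K]$, and in
degree~$1$ it maps $z\cdot y$ to $N_{K(y)/K}(z)^{w(y)}$.

Let $J_n(K)\subset A_0(Y_K,K_n)$ be the subgroup generated by the
elements
\begin{equation}
  \label{eq:relations}
  N_{L/K}(u\cdot\xi)\qquad\text{with $L/K$ finite, $u\in K_n(L)$,
    $\xi\in\CH_0(Y_L)$ and $\nu(\xi)=0$,}
\end{equation}
and set
\[
M_n(K)=A_0(Y_K,K_n)/J_n(K).
\]
The map $\nu$ vanishes on $J_n(K)$. We write again $\nu$ for the
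induced map $M\to K_*$, and we let $\Mb$ be its kernel.

\begin{lemma}
  \label{module.lem}
  $M$ and $\Mb$ are cycle modules over $F$. Moreover, $\Mb_0=0$, and
  $\Mb_1(F)=\Mb_1(K)$ for every finitely generated purely
  transcendental extension $K/F$.
\end{lemma}

\begin{proof}
  For the first assertion it suffices to see that $J$ is stable under
  the four operations of a cycle module. This is clear for norms. For
  scalar extension and multiplication by Milnor $K$-theory, it follows
  from the base change formula and the projection formula. Let $v$ be
  a discrete valuation on $K$ of geometric type over $F$, and consider
  an element~\eqref{eq:relations}. The class $\xi$ is unramified at
  every extension $v'$ of $v$ to $L$, since its residues have
  degree~$-1$. Writing $s_{v'}(\xi)$ for its specialization, we have
  by \cite[\S1, R3b and R3f]{Ro}
  \[
  \partial_vN_{L/K}(u\cdot\xi)=\sum_{v'\mid v}
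  N_{\kappa(v')/\kappa(v)}\bigl(\partial_{v'}(u)\cdot s_{v'}(\xi)\bigr).
  \]
  The right side lies in $J$ because $\nu(s_{v'}(\xi))=\nu(\xi)=0$.

  By definition $J_0$ is the kernel of $\nu$ in degree~$0$, hence
  $\Mb_0=0$. The last assertion then follows from the homotopy
  property of cycle modules \cite[Prop.~2.2]{Ro}.
\end{proof}

For a smooth $F$-variety $U$, let $A^0(U,M_1)\subset M_1(F(U))$ be the
group of elements that are unramified at all points of
codimension~$1$. It is contravariant for morphisms of smooth varieties
\cite[\S12]{Ro}. In particular, $m\in A^0(U,M_1)$ has a value
$m(u)\in M_1(F(u))$ at each point $u\in U$; when $U$ is a curve, this
value is given by the usual specialization map. Since $\Mb_0=0$, we
have for $m\in M_1(F(U))$:
\begin{equation}
  \label{eq:unramified}
  m\in A^0(U,M_1)\quad\text{if and only if}\quad
  \text{$\nu(m)$ is a unit on $U$.}
\end{equation}

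\subsection{The general theorem}
\label{sec:statement}

Consider an exact sequence
\[
1\to G\to H\xrightarrow{\ \chi\ }\Gm\to1
\]
of connected reductive groups over $F$, and assume the variety of $H$
is rational. We say a weighted variety $Y$ is \emph{adapted} to $\chi$
if its cycle module $M$ satisfies the following two conditions:
\begin{description}
\item[(N1)] $\nu(M_1(K))\subset\chi(H(K))$ for every finitely
  generated extension $K/F$;
\item[(N2)] the rational function $\chi\in F(H)^\times$ lies in
  $\nu(M_1(F(H)))$.
\end{description}

\begin{thm}
  \label{general.thm}
  If $Y$ is adapted to $\chi$, there is a canonical isomorphism
  \[
  \alpha\colon H(F)/RG(F)\xrightarrow{\ \sim\ }M_1(F),
  \]
  compatible with scalar extension, such that $\nu\circ\alpha=\chi$.
  It restricts to an isomorphism $G(F)/R\simeq\Mb_1(F)$.
\end{thm}

\section{Proof of the general theorem}
\label{sec:proof}

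Throughout this section, we keep the notation of
\S\,\ref{sec:statement}, we assume $Y$ is adapted to $\chi$, and we
let
\[
Q=H(F)/RG(F).
\]
Since $H$ is rational, every $h\in H(F)$ is $R$-equivalent to~$1$
in~$H$. For $h'\in H(F)$, the commutator map $h\mapsto[h,h']$ is a
morphism of varieties $H\to G$, hence $[h,h']\in RG(F)$. Therefore,
$Q$ is abelian. We first construct a homomorphism
$\beta\colon M_1(F)\to Q$, and then show that it has an
inverse~$\alpha$.

\subsection{Lifting functions}

Let $V$ be a variety isomorphic to a nonempty open subset of an affine
space over $F$. We call a unit $\Phi\in F[V]^\times$ \emph{liftable}
if $\Phi=\chi\circ h$ for some rational map $h\colon V\dashrightarrow
H$; we then say $h$ is a lift of $\Phi$.

\begin{lemma}
  \label{bracket.lem}
  Let $\Phi$ be a liftable unit on $V$. For every finite subset of
  $V(F)$, there is a lift of $\Phi$ defined on this subset. If $h$ is
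  a lift defined at $a$, $b\in V(F)$, then the class
  \[
  [\Phi]_a^b=h(b)h(a)^{-1}\in Q
  \]
  does not depend on $h$. Moreover, for $a$, $b$, $c\in V(F)$:
  \begin{enumerate}
  \item $[\Phi]_a^c=[\Phi]_a^b\,[\Phi]_b^c$;
  \item $[\Phi\Psi]_a^b=[\Phi]_a^b\,[\Psi]_a^b$ for every liftable
    unit $\Psi$, and $[\Psi]_a^b=1$ if $\Psi$ is a constant in
    $\chi(H(F))$;
  \item if $V'$ is open in an affine space and $u\colon V'\to V$ is a
    morphism, then $\Phi\circ u$ is liftable, and
    $[\Phi\circ u]_{a'}^{b'}=[\Phi]_{u(a')}^{u(b')}$ for $a'$,
    $b'\in V'(F)$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  The lifts of $\Phi$ are the rational sections of the $G$-torsor over
  $V$ obtained by pulling back $\chi$ along $\Phi$. By a theorem of
  Fedorov--Panin \cite[Th.~1]{FP}, a generically trivial torsor under
  a reductive group over a regular semilocal domain containing an
  infinite field is trivial. This proves the first assertion. If $h$
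  and $h'$ are lifts defined at $a$ and $b$, then $h'=gh$ for some
  rational map $g\colon V\dashrightarrow G$ defined at $a$ and $b$.
  Restricting $g$ to the line through $a$ and $b$, we see that $g(a)$
  and $g(b)$ have the same image in $Q$. Since $Q$ is abelian,
  $[\Phi]_a^b$ is well defined. Properties (1), (2), (3) follow by
  choosing lifts defined at all the points involved.
\end{proof}

Let $L/F$ be a finite extension. We call an integer $e$
\emph{admissible} for $L$ if $e\in\nu(M_0(L))$. For $z\in L^\times$,
consider the polynomial
\[
\varphi_{L,z}(s)=N_{L/F}\bigl(1+s(z-1)\bigr)\in F[s].
\]
It does not vanish at $0$ or $1$. If $e$ is admissible for $L$, then
$\varphi_{L,z}^e$ is liftable by~(N1), and we may define
\[
\qf{L,e,z}=[\varphi_{L,z}^e]_0^1\in Q.
\]

\begin{lemma}
  \label{symbol.lem}
  The symbol $\qf{L,e,z}$ is a homomorphism in each of the variables
  $e$ and $z$. For every finite extension $L'/L$, we have
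  \begin{enumerate}
  \item $\qf{L',e,z'}=\qf{L,e,N_{L'/L}(z')}$ if $e$ is admissible for
    $L$ and $z'\in L'^\times$;
  \item $\qf{L',e',z}=\qf{L,[L':L]e',z}$ if $e'$ is admissible for
    $L'$ and $z\in L^\times$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  The assertion on the variable $e$ follows from
  Lemma~\ref{bracket.lem}(2), and (2) holds because
  $\varphi_{L',z}=\varphi_{L,z}^{[L':L]}$. The torus $V=R_{L/F}(\Gm)$
  is open in an affine space, and the unit $\Psi=N_{L/F}^e$ on $V$ is
  liftable by~(N1). Lemma~\ref{bracket.lem}(3), applied to
  $s\mapsto1+s(z-1)$, yields
  \[
  \qf{L,e,z}=[\Psi]_1^z.
  \]
  Pulling back along the norm map $R_{L'/F}(\Gm)\to V$, we get~(1).
  Translation by $z$ multiplies $\Psi$ by the constant
  $\Psi(z)\in\chi(H(F))$. Hence $[\Psi]_z^{zz_1}=[\Psi]_1^{z_1}$ for
  $z_1\in L^\times$, and therefore
  $[\Psi]_1^{zz_1}=[\Psi]_1^z\,[\Psi]_1^{z_1}$.
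\end{proof}

The symbol satisfies a reciprocity law on the projective line, with
coordinate $t$:

\begin{lemma}
  \label{line.lem}
  Let $\Phi\in\nu(M_1(F(t)))$ be a function with no zero or pole at
  $0$ and $\infty$. Then
  \[
  \prod_{p\neq0,\infty}\qf{F(p),v_p(\Phi),t(p)}=[\Phi]_\infty^0,
  \]
  where $p$ runs over the closed points of $\PP^1_F$.
\end{lemma}

\begin{proof}
  Both sides are defined: $v_p(\Phi)$ is admissible for $F(p)$ because
  $\nu$ commutes with residues, and $\Phi$ is a liftable unit on a
  neighborhood of $\{0,\infty\}$, which we may take isomorphic to an
  open subset of $\Aff^1$. We have
  \[
  \Phi(t)=\Phi(\infty)\prod_pN_{F(p)/F}\bigl(t-t(p)\bigr)^{v_p(\Phi)}
  \quad\text{and}\quad\sum_pv_p(\Phi)[F(p):F]=0.
  \]
  Substitute $t=(s-1)/s$. Then $t-t(p)=-s^{-1}\bigl(1+s(t(p)-1)\bigr)$,
  hence
  \[
  \Phi\bigl((s-1)/s\bigr)=
  \Phi(\infty)\prod_p\varphi_{F(p),t(p)}(s)^{v_p(\Phi)}.
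  \]
  The constant $\Phi(\infty)$ lies in $\chi(H(F))$, since $\Phi$ has a
  lift defined at $\infty$. As the substitution maps $s=0$ to
  $t=\infty$ and $s=1$ to $t=0$, the lemma follows from
  Lemma~\ref{bracket.lem}.
\end{proof}

\subsection{The map $\beta$}

Define a homomorphism on the direct sum of the groups $F(y)^\times$,
for $y$ a closed point of $Y$, by
\[
\beta(z\cdot y)=\qf{F(y),w(y),z}\in Q.
\]
For every finite extension $L/F$, every zero-cycle $\xi$ on $Y_L$ and
every $z\in L^\times$, we then have
\begin{equation}
  \label{eq:beta}
  \beta\bigl(N_{L/F}(z\cdot\xi)\bigr)=\qf{L,\nu(\xi),z}.
\end{equation}
Indeed, we may assume $\xi$ is a closed point of $Y_L$, with residue
field $L'$ and weight~$e$. By Lemma~\ref{symbol.lem}(1) the left side
is $\qf{L',e,z}$, and by Lemma~\ref{symbol.lem}(2) so is the right
side.

To see that $\beta$ kills tame symbols, we use the following
elementary moving lemma. By the support of a nonzero rational function
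we mean the support of its divisor.

\begin{lemma}
  \label{moving.lem}
  Let $C$ be a regular projective integral curve over $F$. The group
  $K_2(F(C))$ is generated by the symbols $\{a,b\}$ where $a$ and $b$
  have disjoint supports.
\end{lemma}

\begin{proof}
  Let $D$ be the subgroup generated by these symbols. We first observe
  that $\{a,b\}\in D$ under the following condition:
  \begin{equation}
    \label{eq:min}
    \min\bigl(v_c(a),v_c(b)\bigr)=0\quad\text{for every $c\in C$ such
      that $v_c(a)\neq v_c(b)$.}
  \end{equation}
  Indeed, if $a+b=0$ the symbol vanishes. Otherwise the Steinberg
  relation gives $\{a,b\}=\{a+b,-b/a\}$, and \eqref{eq:min} shows that
  $a+b$ is a unit on the support of $b/a$.

  Now let $a$ and $b$ be arbitrary, let $S$ be the union of their
  supports, and suppose $c$ lies in both supports. Pick a line bundle
  $\mathcal L$ such that $\mathcal L$ and $\mathcal L(-c)$ are
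  generated by global sections. Since $F$ is infinite, we may
  successively choose sections $s_1$, $s_2$ of $\mathcal L(-c)$ and
  $s_0$, $s_3$ of $\mathcal L$ whose zero sets are disjoint from each
  other and from~$S$. View all four as sections of $\mathcal L$. Then
  $\pi=s_1/s_0$ and $\rho=s_2/s_3$ are uniformizers at $c$, and
  \[
  \{\pi,\rho\}=\{s_1/s_0,s_2/s_0\}-\{s_1/s_0,s_3/s_0\}\in D,
  \]
  since both symbols on the right satisfy~\eqref{eq:min}. Write
  $a=a'\pi^i$ and $b=b'\rho^j$ with $i=v_c(a)$ and $j=v_c(b)$, so that
  \[
  \{a,b\}=\{a',b'\}+j\{a',\rho\}+i\{\pi,b'\}+ij\{\pi,\rho\}.
  \]
  The last three terms lie in $D$, and the supports of $a'$ and $b'$
  have fewer common points than those of $a$ and $b$. We conclude by
  induction.
\end{proof}

\begin{prop}
  \label{beta.prop}
  The map $\beta$ induces a homomorphism $\beta\colon M_1(F)\to Q$.
\end{prop}

\begin{proof}
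  By \eqref{eq:beta}, $\beta$ kills the elements~\eqref{eq:relations}.
  It remains to show that it kills tame symbols. Let $C$ be the
  normalization of an integral curve in $Y$, lying in a component of
  weight $e$, and let $a$, $b\in F(C)^\times$. By
  Lemma~\ref{moving.lem} we may assume $a$ and $b$ have disjoint
  supports. In view of Lemma~\ref{symbol.lem}(1), we have to prove
  \begin{equation}
    \label{eq:weil}
    \prod_{v_c(a)\neq0}\qf{F(c),e,b(c)}^{v_c(a)}=
    \prod_{v_c(b)\neq0}\qf{F(c),e,a(c)}^{v_c(b)}.
  \end{equation}
  If $a$ is algebraic over $F$, the left side is an empty product. By
  Lemma~\ref{symbol.lem}(2) the right side is $\qf{F(a),0,a}=1$,
  because the divisor of $b$ has degree~$0$.

  Otherwise, $a$ defines a finite flat morphism $C\to\PP^1_F$, and we
  identify $F(t)$ with a subfield of $F(C)$ by $t=a$. Let
  \[
  \Phi(t)=N_{F(C)/F(t)}(b)^e,\qquad
  \Psi(t,s)=N_{F(C)(s)/F(t,s)}\bigl(1+s(b-1)\bigr)^e.
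  \]
  These functions lie in the image of $\nu$, since $Y$ has an
  $F(C)$-point of weight $e$. Choose a neighborhood $V$ of
  $\{0,\infty\}$ in $\PP^1$, isomorphic to an open subset of $\Aff^1$,
  over which $b$ is a unit. We have
  $v_p(\Phi)=e\sum_{c\mid p}[F(c):F(p)]\,v_c(b)$ for every closed
  point $p\in\PP^1$. Therefore, by Lemmas~\ref{symbol.lem}(2)
  and~\ref{line.lem}, the right side of~\eqref{eq:weil} is
  $[\Phi]_\infty^0$.

  The function $\Psi$ is a liftable unit on an open subset of
  $V\times\Aff^1$ containing $V\times\{0,1\}$, with $\Psi(t,0)=1$ and
  $\Psi(t,1)=\Phi(t)$. Since the norm of a finite flat morphism
  commutes with base change, we also have
  \[
  \Psi(0,s)=\prod_{c\mid0}\varphi_{F(c),b(c)}(s)^{e\,v_c(a)},\qquad
  \Psi(\infty,s)=\prod_{c\mid\infty}\varphi_{F(c),b(c)}(s)^{-e\,v_c(a)}.
  \]
  By Lemma~\ref{bracket.lem}, the left side of~\eqref{eq:weil} is thus
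  \[
  [\Psi]_{(0,0)}^{(0,1)}\,\bigl([\Psi]_{(\infty,0)}^{(\infty,1)}\bigr)^{-1}
  =[\Psi]_{(0,0)}^{(\infty,0)}\,[\Psi]_{(\infty,1)}^{(0,1)}
  =[\Phi]_\infty^0.\qedhere
  \]
\end{proof}

\subsection{The map $\alpha$}
\label{sec:alpha}

By (N2) there exists $m\in M_1(F(H))$ with $\nu(m)=\chi$, and
$m\in A^0(H,M_1)$ by~\eqref{eq:unramified}. The value $m(1)$ lies in
$\Mb_1(F)$. Subtracting it from $m$, we may assume $m(1)=0$. Since $H$
is rational, Lemma~\ref{module.lem} shows that $m$ is then unique.
Define
\[
\alpha(h)=m(h)\in M_1(F)\qquad\text{for $h\in H(F)$.}
\]
Clearly $\nu(\alpha(h))=\chi(h)$, and the uniqueness of $m$ shows that
$\alpha$ is compatible with scalar extension.

\begin{lemma}
  The map $\alpha$ induces a homomorphism $\alpha\colon Q\to M_1(F)$.
\end{lemma}

\begin{proof}
  Let $\mu$, $p_1$, $p_2\colon H\times H\to H$ be the multiplication
  and the projections. The element $\mu^*m-p_1^*m-p_2^*m$ lies in
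  $\Mb_1(F(H\times H))$, because $\chi$ is a character. It is constant
  by Lemma~\ref{module.lem}, and it vanishes at $(1,1)$. Hence $\alpha$
  is a homomorphism on $H(F)$. Likewise, if $g$ is a morphism from a
  nonempty open subset of $\PP^1$ to $G$, then $g^*m\in\Mb_1(F(t))$ is
  constant. Therefore, $\alpha$ vanishes on $RG(F)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general.thm}]
  We show that $\alpha$ and $\beta$ are inverse to each other. Let
  $y\in Y$ be a closed point, let $L=F(y)$ and $z\in L^\times$.
  Consider
  \[
  n=\bigl(1+s(z-1)\bigr)\cdot y_{F(s)}\in M_1(F(s)).
  \]
  Then $\nu(n)=\varphi_{L,z}^{w(y)}$, $n(0)=0$ and $n(1)=z\cdot y$. If
  $h$ is a lift of $\nu(n)$ defined at $0$ and $1$, the element
  $h^*m-n$ lies in $\Mb_1(F(s))$, so it is constant. It follows that
  \[
  \alpha\bigl(\beta(z\cdot y)\bigr)=\alpha(h(1))-\alpha(h(0))
  =n(1)-n(0)=z\cdot y.
  \]
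  Thus $\alpha\circ\beta$ is the identity.

  Conversely, let $h\colon\PP^1\dashrightarrow H$ be a rational map
  defined at $0$ and $\infty$. Put $n=h^*m\in M_1(F(t))$ and
  $\Phi=\nu(n)=\chi\circ h$. The residues of $\{t\}\cdot n$ at $0$ and
  $\infty$ are $n(0)$ and $-n(\infty)$, and its residue at any other
  closed point $p$ is $-\{t(p)\}\cdot\partial_p(n)$. By the
  reciprocity law for cycle modules \cite[Prop.~2.2]{Ro},
  \[
  \alpha(h(0))-\alpha(h(\infty))=n(0)-n(\infty)=
  \sum_{p\neq0,\infty}N_{F(p)/F}\bigl(t(p)\cdot\partial_p(n)\bigr).
  \]
  Apply $\beta$. Since $\nu(\partial_p(n))=v_p(\Phi)$,
  Equation~\eqref{eq:beta} and Lemma~\ref{line.lem} give
  \[
  \beta\alpha\bigl(h(0)h(\infty)^{-1}\bigr)=
  \prod_{p\neq0,\infty}\qf{F(p),v_p(\Phi),t(p)}=[\Phi]_\infty^0
  =h(0)h(\infty)^{-1}\quad\text{in $Q$.}
  \]
  The elements $h(0)h(\infty)^{-1}$ generate $RH(F)=H(F)$, hence
  $\beta\circ\alpha$ is the identity. The last assertion of the
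  theorem follows by comparing the kernels of $\chi$ and~$\nu$.
\end{proof}

\section{Groups of type $\sfD$ and $\sfA$}
\label{sec:classical}

We now apply Theorem~\ref{general.thm} to classical groups. In both
applications the weighted variety has two components, one of which is
a point. We start by simplifying the relations~\eqref{eq:relations} in
this situation.

\subsection{A variety and a point}

Let $A$ be a central simple $F$-algebra, let $d\geq1$ be an integer,
and let $X$ be a smooth projective $F$-variety. Assume that for every
finite extension $L/F$:
\begin{enumerate}
\item[(a)] the degree map $\CH_0(X_L)\to\Z$ is injective, with image
  contained in $(\ind A_L)\Z$;
\item[(b)] if $\ind A_L$ divides $d$, there is a class
  $\xi_L\in\CH_0(X_L)$ of degree $d$.
\end{enumerate}
Let $Y=X\sqcup\Spec F$, where $X$ has weight~$1$ and the point
$o=\Spec F$ has weight~$d$. Thus $A_0(Y,K_1)=A_0(X,K_1)\oplus
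F^\times$, and $\nu(c,f)=N(c)f^d$.

\begin{lemma}
  \label{relations.lem}
  The group $J_1(F)$ is generated by the elements
  \[
  \bigl(N_{L/F}(z\cdot\xi_L),\,N_{L/F}(z)^{-1}\bigr),
  \]
  where $L/F$ is a finite extension such that $\ind A_L$ divides $d$,
  and $z\in L^\times$.
\end{lemma}

\begin{proof}
  These elements are the $N_{L/F}\bigl(z\cdot(\xi_L-o)\bigr)$, so they
  lie in $J_1(F)$. Conversely, let $E/F$ be a finite extension, and
  put $i=\ind A_E$ and $i'=i/\gcd(i,d)$. Every class in $\CH_0(Y_E)$
  killed by $\nu$ has the form $\xi-k\,o$ with $\xi\in\CH_0(X_E)$ of
  degree $dk$. By~(a), $i$ divides $dk$, hence $i'$ divides $k$.

  For each prime $p$ there is a finite extension $L/E$ such that
  $\ind A_L$ divides $d$ and $[L:E]$ has the same $p$-primary part as
  $i'$. Indeed, by Sylow theory, after an extension of degree prime to
  $p$ the underlying division algebra has $p$-power degree and
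  contains a maximal subfield which is a tower of extensions of
  degree~$p$; take for $L$ the appropriate field in this tower. It
  follows that $k=\sum_jk_j[L_j:E]$ for some integers $k_j$ and finite
  extensions $L_j/E$ such that $\ind A_{L_j}$ divides $d$. Comparing
  degrees and using~(a), we get
  \[
  \xi-k\,o=\sum_jk_jN_{L_j/E}(\xi_{L_j}-o).
  \]
  Multiply by $z\in E^\times$ and apply $N_{E/F}$. The lemma then
  follows from the projection formula.
\end{proof}

\subsection{Spinor groups}
\label{sec:spin}

In this subsection, $\charac F\neq2$ and $(A,\sigma)$ is a central
simple $F$-algebra of even degree at least~$4$ with orthogonal
involution. Its involution variety $X$ has a point over an extension
$K$ if and only if $A_K$ is split and $\sigma_K$ is isotropic.

Conditions (a) and (b) hold for $X$ with $d=2$. The injectivity of the
degree map is the theorem of Krashen \cite{Kr} quoted in the
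introduction, and the rest of~(a) holds because the residue fields of
$X$ split $A$. If $\ind A_L\leq2$, pick a right ideal of reduced
dimension~$2$ in $A_L$. Its subideals of reduced dimension~$1$ form a
twisted line in the Severi--Brauer variety $\SB(A_L)$, and the
intersection product of this curve with the twisted quadric $X_L$ is a
class of degree~$2$ in $\CH_0(X_L)$.

The group $\gSO(A,\sigma)$ is rational by the Cayley transform. Since
$\gGamma(A,\sigma)$ is a $\Gm$-torsor over $\gSO(A,\sigma)$, it is
rational too. Therefore, the sequence~\eqref{eq:clifford} is of the
kind considered in \S\,\ref{sec:statement}.

\begin{prop}
  \label{adapted.prop}
  The variety $Y=X\sqcup\Spec F$, with weights $1$ and $2$, is adapted
  to the spinor norm $\chi\colon\gGamma(A,\sigma)\to\Gm$.
\end{prop}

\begin{proof}
  Write $H=\gGamma(A,\sigma)$, and let $K/F$ be a field extension. For
  a scalar $f\in K^\times\subset H(K)$ we have $\chi(f)=f^2$. To
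  prove~(N1), it thus remains to show that
  $N_{L/K}(L^\times)\subset\chi(H(K))$ for every finite extension
  $L/K$ with $X(L)\neq\varnothing$. The degree of $L$ over the
  separable closure $L_0$ of $K$ in $L$ is odd. Since $A$ has exponent
  at most~$2$, it is split by $L_0$, and by Springer's theorem
  $X(L_0)\neq\varnothing$. We may therefore assume $L/K$ is separable.
  The spinor norm of an isotropic quadratic form is onto, so
  $\chi(H(L))=L^\times$. By the norm principle of Gille and Merkurjev
  \cite[Th.~II.3.2]{Gi1}, \cite[Th.~3.9]{Me1}, we have
  $N_{L/K}\bigl(\chi(RH(L))\bigr)\subset\chi(H(K))$. As $H$ is
  rational, $RH(L)=H(L)$, and (N1) follows.

  To prove~(N2), let $K=F(H)$, and let $g\in\gSO(A,\sigma)(K)$ be the
  image of the generic point of $H$. Then $g=(1+k)(1-k)^{-1}$, where
  $k\in A_K$ is a generic skew-symmetric element. We have
  \[
  \chi\equiv\Nrd\bigl(\tfrac12(1+g)\bigr)\equiv\Nrd(1+k)
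  \bmod K^{\times2}.
  \]
  When $A$ is split, the first congruence is Zassenhaus' formula for
  the spinor norm \cite{Za}. The general case follows, because $K$ is
  algebraically closed in the function field of $\SB(A_K)$. The second
  congruence holds because $\frac12(1+g)=(1-k)^{-1}$ and
  $1-k=\sigma(1+k)$.

  The reduced characteristic polynomial $P$ of $k$ is separable, and
  $P(0)\neq0$. Write $K[T]/(P)=\prod_iL_i$, where each $L_i$ is a
  field, and let $\theta_i\in L_i$ be the image of~$T$. The right ideal
  \[
  I_i=\{a\in A_{L_i}\mid ka=\theta_ia\}
  \]
  has reduced dimension~$1$. For $a$, $b\in I_i$ we have
  \[
  \theta_i\,\sigma(a)b=\sigma(a)kb=-\sigma(ka)b=-\theta_i\,\sigma(a)b,
  \]
  hence $\sigma(I_i)I_i=0$. Thus $X(L_i)\neq\varnothing$ for all $i$,
  and
  \[
  \Nrd(1+k)=\prod_iN_{L_i/K}(1+\theta_i)
  \]
  lies in the image of $\nu$. So does every square, and (N2) is
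  proved.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main.thm}]
  By Lemma~\ref{relations.lem}, the cycle module $M$ of $Y$ satisfies
  $M_1(F)=\coker\lambda$, with $\lambda$ as in~\eqref{eq:complex}. The
  theorem therefore follows from Proposition~\ref{adapted.prop} and
  Theorem~\ref{general.thm}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{main.cor}]
  (1): Let $x\in X$ be a closed point and $z\in F(x)^\times$. Over
  $F(x)$, the point $x$ defines a rational point $x'$, and
  $\nu(2x'-o)=0$. Hence $2(z\cdot x)=N_{F(x)/F}(z)\cdot o$ in
  $M_1(F)$. Since also $2(f\cdot o)=f^2\cdot o$ for $f\in F^\times$,
  we get
  \[
  2n=\nu(n)\cdot o\qquad\text{for all $n\in M_1(F)$.}
  \]
  Thus $\Mb_1(F)$ is killed by~$2$. The kernel of
  $\Mb_1(F)\to\Mb_1(L)$ is also killed by $[L:F]$, as $\Mb$ has norm
  maps, so it is trivial when $[L:F]$ is odd.
  \smallbreak

  (2): Suppose the involution varieties $X$ and $X'$ of $(A,\sigma)$
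  and $(A',\sigma')$ have points over the same extensions of $F$. Then
  the weighted varieties $X\sqcup\Spec F$, $X'\sqcup\Spec F$ and
  $X\sqcup X'\sqcup\Spec F$, where $X$ and $X'$ have weight~$1$ and
  the point has weight~$2$, all give the same subgroup
  $\nu(M_1(K))\subset K^\times$ for every $K$. The last one is
  therefore adapted to both spinor norms, and
  Theorem~\ref{general.thm} identifies both groups of $R$-equivalence
  classes with the same group.
  \smallbreak

  (3): The restriction to $G$ of the element $m$ of
  \S\,\ref{sec:alpha} lies in $\Mb_1(F(G))$, and this group is
  $A^0(\overline G,\Mb_1)$ because $\Mb_0=0$. Pairing zero-cycles with
  this unramified element (see \cite[\S14]{Ro}), we get a homomorphism
  $\CH_0(\overline G)\to\Mb_1(F)$ which maps the class of $g\in G(F)$
  to $\alpha(g)$. Since $\alpha$ is injective on $G(F)/R$, the first
  assertion follows. It holds over every extension $K$ of $F$. Hence,
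  if the degree map on $\CH_0(\overline G_K)$ is bijective for all
  $K$, then $G(K)/R=1$ for all $K$. By a theorem of Sawant
  \cite[Th.~1]{Sa}, a semisimple simply connected group with this
  property is retract rational. The converse holds for every smooth
  projective variety, see \cite[Lemme~1.5]{CTP}.
\end{proof}

\begin{remark}
  Suppose $\sigma$ becomes isotropic over the function field of
  $\SB(A)$. It is conjectured that $\sigma$ is then isotropic over
  $F$; by a theorem of Karpenko \cite{Ka}, it is so over an extension
  of odd degree. Under this hypothesis $X$ has a point over every
  splitting field of $A$. Corollary~\ref{main.cor}(2) thus shows,
  independently of the conjecture, that $\gSpin(A,\sigma)(F)/R$ is
  isomorphic to the Whitehead group of the spinor group of the
  hyperbolic involution on $M_2(A)$.
\end{remark}

\subsection{Groups of inner type $\sfA$}

The same method applies to all the groups isogenous to $\gSL_1(A)$.

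\begin{prop}
  Let $A$ be a central simple $F$-algebra of degree $de$, not
  divisible by $\charac F$, and let $X=\SB(A)$. The group
  $(\gSL_1(A)/\mu_e)(F)/R$ is isomorphic to the homology of the complex
  \[
  \bigoplus_LL^\times\xrightarrow{\ \lambda\ }A_0(X,K_1)\oplus F^\times
  \xrightarrow{\ \nu\ }F^\times,
  \]
  where $L$ runs over the finite extensions of $F$ such that
  $\ind A_L$ divides $d$, the map $\lambda$ is defined as
  in~\eqref{eq:complex} with $\xi_L$ of degree $d$, and
  $\nu(c,f)=N(c)f^d$.
\end{prop}

\begin{proof}
  Let $H$ be the quotient of $\gGL_1(A)\times\Gm$ by the subgroup
  $\Gm$ embedded by $x\mapsto(x,x^e)$. It is a $\Gm$-torsor over
  $\gPGL_1(A)$, hence it is rational. The character
  $\chi(a,f)=\Nrd(a)f^{-d}$ of $H$ has kernel $\gSL_1(A)/\mu_e$. By
  Hilbert's Theorem~90, $\chi(H(K))=\Nrd(A_K^\times)\,K^{\times d}$
  for every extension $K/F$. Since the group of reduced norms is
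  generated by the norms from finite splitting fields, the variety
  $X\sqcup\Spec F$ with weights $1$ and $d$ is adapted to $\chi$.
  Conditions (a) and (b) hold because the degree map identifies
  $\CH_0(X_L)$ with $(\ind A_L)\Z$, by a result of Panin (see
  \cite{Kr}). We conclude by Theorem~\ref{general.thm} and
  Lemma~\ref{relations.lem}.
\end{proof}

Here $A_0(X,K_1)$ is isomorphic to $K_1(A)$, with $N$ corresponding to
the reduced norm, see \cite{MS}. For $e=1$ we thus recover
Voskresenski\u{\i}'s theorem.

\section{Generic sums}
\label{sec:generic}

In this section we prove Theorem~\ref{generic.thm}. We keep the
notation of \S\,\ref{sec:spin}; in particular, $M$ is the cycle module
of $Y=X\sqcup\Spec F$. We first treat the case of two summands. Let
$K=F(t)$ and
\[
(A',\sigma')=(A,\sigma)\otimes_F\bigl(M_2(K),\ad_{\qf{1,-t}}\bigr).
\]
Write $X'$ for the involution variety of $(A',\sigma')$, and $M'$ for
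the cycle module of $Y'=X'\sqcup\Spec K$. The first summand defines a
closed embedding $i\colon Y_K\to Y'$, and a homomorphism
$\gGamma(A,\sigma)_K\to\gGamma(A',\sigma')$ which preserves spinor
norms. This homomorphism maps lifts to lifts. By the definition of
$\beta$, it therefore corresponds under Theorem~\ref{main.thm} to the
map $i_*\colon M_1(K)\to M'_1(K)$.

\begin{lemma}
  \label{retraction.lem}
  There is a homomorphism $\tau\colon M'_1(K)\to M_2(K)$ such that
  \[
  \tau(i_*n)=-\{t\}\cdot n\qquad\text{for all $n\in M_1(K)$.}
  \]
\end{lemma}

\begin{proof}
  Over the function field $K(X')$, the algebra $A$ is split, and
  $\sigma$ is adjoint to a quadratic form $q$. The generic point of
  $X'$ provides vectors $v$, $v'$ such that $q(v)=t\,q(v')\neq0$.
  Hence $t$ is a spinor norm of $q$, and by Theorem~\ref{main.thm}
  there exists $\kappa\in M_1(K(X'))$ with $\nu(\kappa)=t$. By
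  \eqref{eq:unramified}, $\kappa$ is unramified on $X'$. Multiplying by
  $\kappa$ and pushing forward to $\Spec K$ (see \cite[\S14]{Ro}), we
  get a homomorphism
  \[
  \tau\colon A_0(X',K_1)\to M_2(K),\qquad
  z\cdot x\mapsto N_{K(x)/K}\bigl(\{z\}\cdot\kappa(x)\bigr).
  \]
  Extend it to $A_0(Y',K_1)$ by $\tau(f\cdot o)=\{f,t\}\cdot o$ for
  $f\in K^\times$.

  Suppose $x$ is a closed point of $X_K\subset X'$, and let $L=K(x)$.
  Then $x$ defines an $L$-rational point $x'$ of weight~$1$. The
  relations~\eqref{eq:relations} give $n=\nu(n)\cdot x'$ for all
  $n\in M_1(L)$; in particular $\kappa(x)=t\cdot x'$. Therefore
  $\tau(z\cdot x)=\{z,t\}\cdot x$ for $z\in L^\times$, and the formula
  $\tau(i_*n)=-\{t\}\cdot n$ holds in $M_2(K)$ for all
  $n\in A_0(Y_K,K_1)$.

  It remains to see that $\tau$ factors through $M'_1(K)$. The algebras
  $A'$ and $A_K$ are Brauer-equivalent, and $i_*$ maps each class
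  $\xi_L$ of degree~$2$ on $X$ to the corresponding class on $X'$. By
  Lemma~\ref{relations.lem}, the group of relations defining $M'_1(K)$
  is thus $i_*J_1(K)$, and the formula above shows that $\tau$
  vanishes on it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{generic.thm}]
  Let $\partial\colon M_2(F(t))\to M_1(F)$ be the residue map at
  $t=0$. By Lemma~\ref{retraction.lem},
  \[
  \partial\bigl(\tau(i_*n_{F(t)})\bigr)=-n
  \qquad\text{for all $n\in M_1(F)$.}
  \]
  Hence $M_1(F)\to M'_1(F(t))$ is injective. Taking $t=-t_1$, we obtain
  the theorem for $r=1$. Applying this case $r$ times, we see that
  $\gSpin(A,\sigma)(F)/R$ injects into the group of $R$-equivalence
  classes of the spinor group of
  \[
  \sigma\otimes\ad_{\qf{1,t_1}\otimes\cdots\otimes\qf{1,t_r}}
  \]
  over $F(t_1,\ldots,t_r)$. Since $\qf{1,t_1,\ldots,t_r}$ is a subform
  of $\qf{1,t_1}\otimes\cdots\otimes\qf{1,t_r}$, this injection
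  factors through the map of Theorem~\ref{generic.thm}, which is
  therefore injective.
\end{proof}

\end{document}
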